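# Exact Relaxation Laws of the Contact Process with Aging in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, on the lattice $\mathbb Z^d$ for every $d\ge1$, how the density of the contact process relaxes when a particle of age $s$ dies at rate $c/(s+t_0)^\alpha$. For $\alpha=1$ there is a single critical point $c^*>1$. Throughout the active phase the density approaches its limit from below as $t^{-|c-1|}$, or as $1/\ln t$ if $c=1$. Throughout the absorbing phase it decays as $t^{-c}$. For $\alpha>1$ the vacancies disappear as $t^{-\alpha}$. We identify all the amplitudes. These results establish three laws previously known only in mean-field theory and correct two others.

PACS numbers: 05.70.Ln, 02.50.-r, 05.50.+q

---

The contact process (CP) is the basic model of a transition into an absorbing state [1,2]. Away from its critical point it relaxes exponentially. Dorogovtsev and Mendes [3] found that this changes if the death rate falls as a power of the particle's age. For the marginal aging exponent, their mean-field equation gave logarithmic relaxation and nonuniversal power laws. They left the effect of fluctuations open.

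Several CPs with memory have since been treated rigorously. Krone [4] and Foxall [5] studied particles with two age classes, and Campailla and Swart [6] recently proved sharpness of the transition for a class of additive systems with finitely many local states. Deshayes [7] obtained a shape theorem when age affects only the birth rate. In the renewal CP [8], recovery times have broad distributions, but the clocks belong to the sites and do not restart at births. Fixed lifetimes were considered in Ref. [9]. Algebraic subcritical decay was predicted for a model with incubation times [10]. To our knowledge, no relaxation law has been proved for the model of Ref. [3] on a lattice.

In the present Letter we obtain these laws in every dimension and at every noncritical value of the parameters, for $\alpha\ge1$. We map the model to a process whose sites fall asleep for random times, and show that the late relaxation is due to one long sleep.

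Each site of $\mathbb Z^d$ is empty or holds one particle. Time is continuous. A particle of age $s$ dies at rate $p(s)=c(s+t_0)^{-\alpha}$. It creates a particle of age zero on each empty neighboring site at rate $q/2d$. Initially the sites independently hold particles of age zero with probability $n_0$. Let $n(t)$ be the density, and put

$$S(t)=\exp\Big[-\int_0^t p(s)\,ds\Big],\qquad m=\int_0^\infty S(t)\,dt,\qquad p_0=p(0).$$

We write $f\simeq g$ if $f/g\to1$ as $t\to\infty$. A star between functions denotes convolution, and $C$ denotes various positive constants.

**Theorem.** *Let $d\ge1$, $c,q,t_0>0$ and $0<n_0\le1$. For $\alpha>1$,*

$$1-n(t)\simeq \frac{c}{qS(\infty)}\,t^{-\alpha}. \tag{1}$$

*For $\alpha=1$ there is a point $c^*$, independent of $n_0$, with $1<c^*\le1+qt_0$, such that*

$$
\begin{array}{lll}
\text{(a)} & c<1: & 1-n(t)\simeq \dfrac{\sin\pi c}{\pi qt_0}\,(t_0/t)^{1-c},\\[2mm]
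\text{(b)} & c=1: & 1-n(t)\simeq \dfrac1{qt_0\ln t},\\[2mm]
\text{(c)} & 1<c<c^*: & 0<n(\infty)<1,\quad n(\infty)-n(t)\simeq \chi\, n(\infty)\,(t_0/t)^{c-1},\\[2mm]
\text{(d)} & c=c^*: & n(\infty)=0,\\[2mm]
\text{(e)} & c>c^*: & n(t)\simeq \dfrac{\chi}{m}\Big[\displaystyle\int_0^\infty n(s)\,ds\Big](t_0/t)^{c}.
\end{array}
$$

*The constant $\chi\in(0,\infty)$ is defined in Eq. (7).*

Reference [3] gave exponential relaxation in place of Eq. (1), and $t^{-c}$ in case (c).

Let us first construct the dual process. On each directed bond, place Poisson arrows at rate $q/2d$. On each site, place Poisson marks at rate $p_0$, with independent lengths $\ell$ satisfying $P(\ell>s)=p(s)/p_0$. An arrow is a birth attempt. A mark kills a particle whose age is less than $\ell$. This reproduces the model.

Read the diagram backward from the origin at time $t$, reversing the arrows. Give each site a number $r(x)\in[0,\infty]$, initially $0$ at the origin and $\infty$ elsewhere. Call $x$ *awake* if $r(x)=0$. The rules are as follows.

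(i) A positive $r(x)$ decreases at unit speed.

(ii) A mark at $x$ replaces $r(x)$ by $\max[r(x),\ell]$.

(iii) An arrow from an awake site to $y$ sets $r(y)=0$. We say that the awake site *fires*.

Each rule preserves the following statement: the origin is occupied at time $t$ if and only if, at the time reached, some site $x$ holds a particle of age at least $r(x)$. Hence

$$n(t)=P(X_t\cap I\ne\emptyset), \tag{2}$$

where $X_t$ is the awake set and $I$ is the independent set of initially occupied sites. This is a continuous-age analogue of Krone's duality [4].

The rules commute with taking the minimum of two configurations, so the dual is additive. The awake set grows if arrows are added, marks are removed, or the function $p$ is lowered. Functions increasing in the arrows and decreasing in the marks are positively correlated (the Harris–FKG inequality).

An isolated site that starts awake is awake at time $t$ with probability $S(t)$. It falls asleep at rate $p_0$, for independent durations $B\in(0,\infty]$; these are the busy periods of an infinite-server queue. Put $u(t)=p_0P(B>t)$. Decomposing at the start of the current sleep gives

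$$1-S=S*u. \tag{3}$$

Thus $u(\infty)=1/m$, and infinite sleeps occur exactly when $m<\infty$. When $m=\infty$,

$$u(t)\simeq\frac{c\,t^{-\alpha}}{S(\infty)}\ \ (\alpha>1),\qquad
\frac{\sin\pi c}{\pi t_0}\Big(\frac{t_0}t\Big)^{1-c}\ \ (\alpha=1,\ c<1),\qquad
\frac1{t_0\ln t}\ \ (\alpha=c=1). \tag{4}$$

The last two forms follow from the Laplace transform $\hat u=1/(z\hat S)-1$ and Karamata's Tauberian theorem for monotone functions [11]. For the first, Eq. (3) gives $u=\sum_{k\ge1}f^{*k}$ with $f=pS$. For a bounded, regularly varying density of mass less than one, this sum is $\simeq f/(1-\int f)^2$ [12].

For $\alpha=1$ and $c>1$, put $\bar u=u-1/m$ and $\nu=-u'$. Then

$$\bar u(t)\simeq m^{-1}(t_0/t)^{c-1},\qquad \nu(t)\simeq m^{-2}(t_0/t)^c. \tag{5}$$

Indeed, Eq. (3) gives $S*\bar u=(1+t/t_0)^{1-c}-S$. Since $\bar u$ decreases to zero,

$$\bar u(t)\int_0^tS\;\le\;(S*\bar u)(t)\;\le\; m\,\bar u(t-\varepsilon t)+S(\varepsilon t)\,o(t),$$

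which proves the first relation. As $S$ is completely monotone, $1/\hat S$ is a complete Bernstein function [13]. Its Lévy measure, $-du$, therefore has a decreasing density. The monotone density theorem [11] gives the second relation.

A sleeping site affects no other site, and an incoming arrow erases its memory. We may therefore also generate $X$ by assigning independent durations $B_1,B_2,\dots$ to the sleeps in the order in which they begin. A sleep ends when it expires or when an arrow interrupts it.

Let $N_t$ count the sleeps begun by time $t$, and put

$$W_t=\int_0^t|X_s|\,ds,\qquad K_t=N_t+W_t. \tag{6}$$

The dual *dies out* if $K_\infty<\infty$, that is, if $X$ is eventually empty forever. Otherwise it *survives*. With $R$ the number of sites that are ever awake, define

$$\theta=P(K_\infty=\infty),\qquad \chi=E[R;\,K_\infty<\infty]. \tag{7}$$

Note that $\theta=1$ if $m=\infty$, and $\theta<1$ otherwise.

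Suppose that two sites start awake and $K_t\le k\le t/2$. Then $X$ is empty on some interval of length at least $t/2k$, so two of $B_1,\dots,B_k$ are that long. For this initial state, therefore,

$$P(K_t\le k)\le\big[k\,u(t/2k)/p_0\big]^2. \tag{8}$$

This also holds for the dual *confined* to a set, meaning that arrows leaving the set are ignored.

The next statement controls the fluctuations in the whole active phase.

**Lemma.** *Let $\alpha\ge1$ and $\theta>0$. For the dual started from one or two awake sites, and for all $t$ and $k$,*

$$P(K_t>k,\ X_t\cap I=\emptyset)\le C\exp\big(-k^{1/(d+2)}\big). \tag{9}$$

*The same bound holds for $P(k<K_\infty<\infty)$. If $\alpha=1$, then $\theta$ remains positive under small changes of $c$.*

The proof adapts the renormalization of Bezuidenhout and Grimmett [14,2]. The new difficulty is that the dual can survive while being asleep for very long periods.

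A *seed* is a fully awake cube $x+[-b,b]^d$. Any awake site in such a cube turns it into a seed one time unit later with probability at least some $\pi_b>0$, using only marks and arrows in the cube.

We claim that for every $\varepsilon>0$ there are $b,L,T$ with the following property. Start from a seed at the origin, confine the dual to $[-2L,2L]^d$, and prescribe a closed orthant. Then each of these moves succeeds with probability greater than $1-\varepsilon$:

- (V) At some time in $[T,3T]$ there is a seed centered in that orthant of $[-L,L]^d$.
- (H) By time $3T$ there is a seed centered in that orthant of $[-L,L]^d$, with $|x_1|=L$.

*Step 1: the moves for $m<\infty$.* Fix a small $\delta$. By additivity and spatial ergodicity, choose $b$ so that the dual from a seed dies out with probability less than $\delta$.

Run it until time $T$, confined to $\Lambda=[-L+b+1,L-b-1]^d$. Let $J$ count the segments $\{y\}\times[i,i+1)$, with $y\notin\Lambda$ and $i$ an integer, into which it fires. Let $Z$ count the sites of $\Lambda$ that would be awake at some time $\ge T$ without further arrows.

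An isolated awake site never fires with some probability $\omega>0$. Condition on the confined history, its outgoing arrows, and the first awake times $\ge T$ of the $Z$ sites. With probability at least $(e^{-q}\omega)^{J+Z}$, none of the counted sites fires again; here FKG handles several segments on one site. The unconfined dual then dies out.

Dying out with $J+Z\ge1$ requires first leaving $\Lambda$ or lasting until $T$. The probability of this tends to zero as $L,T\to\infty$. Also, $J+Z=0$ implies dying out. Hence, for each fixed $k$ and all large $L,T$,

$$P(J+Z\le k)\le2\delta .$$

For the dual confined to $[-2L,2L]^d$, define two events. Let $V$ be move (V) without the orthant restriction. Let $H$ be the appearance, by time $T+1$, of a seed centered on the boundary of $[-L,L]^d$.

A large $J$ makes $H$ likely. Each site hit lies in a cube outside $\Lambda$ that is centered on this boundary. A fixed fraction of the $J$ segments give disjoint space-time regions, and thus independent chances $\pi_b$ of a seed.

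A large $Z$ makes $V$ likely. Given the history of $X$, a site that has slept for a time $a\le T$, and will wake, does so by $2T$ with probability $1-\bar u(a+T)/\bar u(a)$. By Eq. (5), this is bounded below uniformly for large $T$. Sites in one residue class modulo $2b+1$ have disjoint cubes, so their chances of waking and making a seed are independent. Some class contains at least $Z/(2b+1)^d$ of the sites, and we sum the failure probabilities over the classes.

Taking $k$ large and using FKG, we obtain for all large $L,T$

$$P(V^c)P(H^c)\le P(V^c\cap H^c)\le3\delta .$$

Fix a large $T$, and then $L$ so large that $P(H^c)>1/2$. Now increase $T$. A dual confined to finitely many sites dies out, because its conditional chance never to fire again is always bounded below. So $P(V^c)\to1$. Since $P(H^c)$ is continuous in $T$, at some $T$ we have $P(H^c)=\sqrt\delta$ and $P(V^c)\le3\sqrt\delta$.

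Each of $V$ and $H$ is a union of at most $d2^d$ increasing events related by lattice symmetries. By FKG, each of these fails with probability at most $(3\sqrt\delta)^{1/(d2^d)}$. This gives both moves.

*Step 2: the moves for $m=\infty$.* Take $b=0$. An isolated site started at time zero spends a mean time at least $TS(2T)$ awake in $[T,2T]$. Given that it is awake there at all, the mean is at most $\int_0^TS$. So it is awake somewhere in that interval with probability at least

$$\varphi(T)=TS(2T)\Big/\int_0^TS .$$

These events are independent for different sites. By monotonicity, each implies the same event for the true dual, provided the site is reached by time $T$. Put $L=\lceil A/\varphi(T)\rceil$ with $A$ large. Both moves follow if the dual confined to the segment from $0$ to $Le_1$ crosses it by time $T$ with probability tending to one.

For $\alpha>1$ or $c<1$, the length $L$ stays bounded and all sleeps are finite, so this is immediate.

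For $\alpha=c=1$ we have $L=O(\ln T)$. The origin fires at its right neighbor after a finite time. From then on, follow a pair $x-1,x$ of initially awake sites until the time $\xi$ at which $x$ fires at $x+1$. Then pass to the awake pair $x,x+1$.

Whenever one site of the pair is awake, the next two Poisson events at the pair are the arrows $x-1\to x$ and $x\to x+1$ with a fixed positive probability. Thus $K_\xi$ has an exponential tail. Equation (8) with $k=(\ln t)^{1/4}$ gives $P(\xi>t)=O[(\ln t)^{-3/2}]$. Consequently $L\,P(\xi>T/2L)\to0$, as required.

*Step 3: joining the moves.* We use the following fact. Suppose trials start at stopping times, read the subsequent randomness in disjoint space-time regions, and each fail with conditional probability at most $\eta$. Then

$$P(\text{at least $k$ trials start, and all that start fail})\le\eta^k. \tag{10}$$

To see this, take the product, over the trials already started, of their current conditional failure probabilities divided by $\eta$. It is a martingale between starts, by conditional independence, and it does not increase at a start.

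For $j\ge0$ and $i+j$ even, define the cell

$$Q_{ij}=\big(2Lie_1+[-L,L]^d\big)\times[10jT,(10j+3)T].$$

The first seed centered in $Q_{ij}$ starts a trial that aims to seed both $Q_{i\pm1,j+1}$. For each target, make two moves (H), and then at most ten moves (V) until its time window is entered. Choose the orthants to point toward the center of the target.

The trial fails with probability at most $24\varepsilon$, in which case the cell is called *bad*. Two trials use disjoint regions if $|i-i'|\ge6$ or $|j-j'|\ge2$. By Eq. (10), any $k$ given cells are all bad with probability at most $(24\varepsilon)^{k/12}$.

Grow a cluster from a seed in $Q_{00}$ by adding both targets of each cell that is not bad. Every cell of the cluster contains a seed. We apply the contour argument for oriented percolation [15].

Draw a unit diamond around each index $(i,j)$ of a finite cluster reaching row $j$. The outer contour has length $M\ge\max(j,4)$, and there are at most $3^M$ such contours. Half of the edges are upper sides of diamonds, so the contour identifies at least $M/4$ bad cells. If instead row $j$ has between $1$ and $j/8$ cells, cut the cluster at that row. The contour still identifies at least $M/8$ bad cells below it.

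For small $\varepsilon$, each of these two events therefore has probability at most

$$\sum_{M\ge\max(j,4)}3^M(24\varepsilon)^{M/96}\le\tfrac12e^{-j}. \tag{11}$$

In particular, the cluster is infinite with probability at least $1/2$. The moves depend on bounded space-time regions, so their probabilities are continuous in $c$. This proves the last assertion of the Lemma.

*Step 4: restarting.* A *round* starts from an awake site and tries for one time unit to make a seed. If it succeeds, it runs Step 3 for the dual restarted from that seed. The round ends if the seed is not made, or at the end of the time window of the first empty row. The next round starts as soon as $X\neq\emptyset$.

Each round is infinite with probability at least $\pi_b/2$. By Eq. (11), the total duration of the finite rounds has an exponential tail.

Suppose a round is running at time $t$ and has lasted at least $k$. Its last completed row is nonempty and has index $j\ge k/(10T)-C$. Apart from an event of probability $e^{-j}$, this row has more than $j/8$ seeded cells.

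In each such cell, the center of the first seed receives no mark until $t$, and belongs to $I$, with probability at least $n_0e^{-13p_0T}$. By Eq. (10), the chance that the round is running and $X_t\cap I=\emptyset$ is exponentially small in $k$. We may sum over rounds, since their mean number is finite.

Let $D_t$ be the total time in $[0,t]$ during which $X\neq\emptyset$. The rounds cover all this time, so

$$P(D_t>k,\ X_t\cap I=\emptyset)\le Ce^{-k/C}.$$

Now delete the periods when $X=\emptyset$. This is a predictable time change, so the remaining arrows and marks are Poisson. The mean number of chains of $M$ arrows from a site within time $k$ is $(qk)^M/M!$. Thus, while $D_t\le k$, the dual stays within distance $Ck$ and meets at most $Ck^{d+1}$ marks, except with probability $Ce^{-k}$. Outside this exception, $K_t\le Ck^{d+1}$.

This proves Eq. (9). Letting $t\to\infty$ gives the bound on $P(k<K_\infty<\infty)$. ∎

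We now derive the long-time laws, numbering the regimes as in Ref. [3].

*Regime II*, $\alpha>1$. We show that whenever $m=\infty$,

$$1-n(t)\simeq u(t)/q. \tag{12}$$

Together with Eq. (4), this gives Eq. (1).

Let $w(t)$ be the probability that two given neighbors are both empty. It equals $P(X_t\cap I=\emptyset)$ for the dual started from both. Use Eqs. (8) and (9) with $k=u(t)^{-\varepsilon}$. Regular variation gives $u(t/2k)\le Ck^{C}u(t)$. Hence, for small $\varepsilon$,

$$w(t)=o[u(t)]. \tag{13}$$

Let $\sigma$ be the time at which the origin first fires. It is an exponential awake time plus a geometric number of sleeps, of mean $p_0/q$. For a geometric sum of regularly varying terms, the tail is asymptotically the mean number of terms times the tail of one term [12]. So $P(\sigma>t)\simeq u(t)/q$. At time $\sigma$ two neighbors are awake, and therefore

$$1-n(t)\le P(\sigma>t-\varepsilon t)+\sup_{\varepsilon t\le s\le t}w(s).$$

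Letting $t\to\infty$ and then $\varepsilon\to0$ gives the upper bound.

Conversely, $X_t$ is empty if a sleep longer than $t$ begins before $\min(\sigma,t)$. The probability of this is at least

$$\frac{u(t)}{q+u(t)}-P(\sigma>t)\,\frac{u(t)}q\simeq\frac{u(t)}q .$$

This proves Eq. (12).

Equation (12) also holds for a bounded, nondecreasing birth rate $q(s)$ with $q(0)>0$, with $q$ replaced by $q(\infty)$. To see this, use arrows of total rate $q(\infty)$, each requiring a minimal parent age with distribution function $q(s)/q(\infty)$. The process lies between those with the constant rates $q(0)$ and $q(\infty)$, which gives the lower bound.

For the upper bound, let $\sigma$ be the first firing of an arrow with minimal age at most $A$. Then $w(s)$ is replaced by the probability that one site is empty and its neighbor is empty or younger than $A$. From such a state, both are empty one time unit later with probability bounded below. So Eq. (13) for the rate $q(0)$ suffices, and $\limsup(1-n)/u\le1/q(A)$. Now let $A\to\infty$.

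*Regime III*, $\alpha=1$. The function $\theta(c)$ is nonincreasing and equals one for $c\le1$. By the Lemma, the set where it is positive is an open interval $(0,c^*)$, so $c^*>1$. The mean number of chains of $k$ successive firings is at most $(qm)^k$, with $m=t_0/(c-1)$. Hence $c^*\le1+qt_0$.

(a), (b) For $c\le1$ we have $m=\infty$, so both laws follow from Eqs. (4) and (12). Their amplitudes depend on neither $d$ nor $n_0$. The extension to $q(s)$ covers the continuous-time version of the rule simulated in Ref. [3], for which $q(s)=1-p(s)$ and $t_0=1+c$.

(c) For $1<c<c^*$, the limit is $n(\infty)=\theta$ and the exponent is $c-1$. The Lemma gives $\chi<\infty$, since $R\le N_\infty$. By Eq. (2),

$$\theta-n(t)=P(\text{survival},\,X_t\cap I=\emptyset)-P(\text{dying out},\,X_t\cap I\ne\emptyset). \tag{14}$$

Let $F_i(s)$ be the following event for the dual with $B_i$ replaced by $\infty$: at time $s$, sleep $i$ is in progress and all other visited sites are in infinite sleeps. This event is independent of $B_i$ and increases with $s$.

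A dual that has died out has exactly $R$ sleeps in progress, all infinite. Since $P(B=\infty)=1/(p_0m)$,

$$\sum_iP[F_i(s)]\ \uparrow\ p_0m\chi\qquad(s\to\infty). \tag{15}$$

The events $F_i(s)\cap\{s<B_i<\infty\}$ are disjoint. On each of them, the dual restarts from one awake site when sleep $i$ expires.

Put $k=t^\varepsilon$ and $t_1=k+t/k+1=o(t)$. Call a finite sleep *long* if its assigned duration exceeds $t/k^2$, and *short* otherwise. The chance of two long sleeps among the first $k$ is at most $[k\bar u(t/k^2)/p_0]^2$. For small $\varepsilon$, this is $o[\bar u(t)]$. By the Lemma, we may thus restrict both terms of Eq. (14) to $K_t\le k$, with at most one long sleep begun by $t$.

In both terms, $X$ is nonempty at some time $\ge t$. Every instant before $t$ with $X=\emptyset$ is therefore covered by a finite sleep in progress. Awake periods and short sleeps cover a total time less than $t_1$. Hence there is a long sleep $i$ with $B_i>t-t_1$. At some time before $t_1$, all sites are asleep and $i$ is the only finite sleep in progress. So $F_i(t_1)$ occurs.

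The first term of Eq. (14) also requires survival after the restart. It is therefore at most

$$\theta m\chi\,\bar u(t-t_1)+o[\bar u(t)].$$

The disjoint events $F_i(t_1)\cap\{t<B_i<\infty\}$, followed by survival, give the lower bound $[\theta m\chi+o(1)]\,\bar u(t)$.

The second term requires $B_i\le t$. It is at most

$$m\chi[\bar u(t-t_1)-\bar u(t)]+o[\bar u(t)]=o[\bar u(t)].$$

Thus $\theta-n(t)\simeq\theta m\chi\,\bar u(t)$, and Eq. (5) gives (c).

In all of (a)–(c) the limit is approached from below. If $n_0\ge n(\infty)$, the density must therefore pass through a minimum. This proves that relaxation on the lattice can be nonmonotonic, as observed in Ref. [3].

(d) At $c=c^*$ we have $\theta=0$. So $X_t$ is eventually empty, and $n(t)\to0$.

(e) For $c>c^*$ the exponent is $c$. We first show that $K_\infty$ has an exponential tail. The argument is a supermartingale form of Vanneuville's stochastic comparison [16], and is related to Swart's method [17].

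Let $g(r)=E_r\,e^{-hW_\infty}$, evaluated at $c^*$, for configurations $r$ with finitely many finite entries. Let $g_0$ be its value for one awake site. By (d), $g_0\to1$ as $h\to0$. Additivity and FKG give

$$g(\min[r,r'])\ge g(r)\,g(r').$$

Hence a jump multiplies $g$ by a factor $\rho$, with $g_0\le\rho\le1$ for an arrow and $1\le\rho\le1/g_0$ for a mark.

Decomposition at the first jump shows that $g$ is absolutely continuous along the motion (i), with

$$\frac{d\ln g}{ds}+\sum\lambda(\rho-1)=h|X|.$$

The sum runs over jumps of rate $\lambda$ and includes integration over $\ell$.

Now change the rates to $\lambda'=g_0\lambda$ for arrows and $\lambda'=\lambda/g_0$ for marks. Under the new dynamics, the drift of $e^{hW_s}/g(r_s)$, divided by its value, is

$$h|X|-\frac{d\ln g}{ds}+\sum\lambda'(1/\rho-1)=\sum(\rho-1)(\lambda-\lambda'/\rho)\le0 .$$

It is thus a nonnegative supermartingale, and $Ee^{hW_\infty}\le1/g_0$ for the new rates.

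Measure time in units of $1/g_0$. The new birth rate becomes $q$, and the new death rate becomes

$$\frac{c^*/g_0}{s+g_0t_0}\le\frac{c^*/g_0^2}{s+t_0}\le\frac c{s+t_0}$$

for small $h$. By monotonicity, $W_\infty$ has an exponential tail at $c$. So does $K_\infty$, since $N_\infty$ is a Poisson process of rate $p_0$ evaluated at $W_\infty$. In particular, $\chi<\infty$, and $\mu(t)=E|X_t|$ is bounded and integrable.

Fix $\tau\ge1$. A dual *path* is a sequence of isolated-site evolutions joined by firings. Call it *quick* if it has no sleep longer than $\tau$. Let $a(t)$ be the mean number of sites reached awake at time $t$ by quick paths. Let $n_\tau(t)$ be the probability that one of these sites is in $I$. Such a path forces $\tau K_\infty\ge t$, so $a$ and $n_\tau$ decay exponentially. Also $a\le\mu$ and $n_\tau\le n$.

Let $\psi(s)$ be the mean rate at which sleeps longer than $\tau$ expire uninterrupted. Trace an awake site back through the last arrow it received, and repeat. Cut the resulting path at the end of its last sleep longer than $\tau$, if there is one. The strong Markov property gives

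$$\mu\le a+\psi*a,\qquad n\le a+\psi*n_\tau,\qquad \psi\le\mu*\nu_\tau, \tag{16}$$

where $\nu_\tau$ is $\nu$ restricted to $(\tau,\infty)$.

The kernel $\kappa=a*\nu_\tau$ is $O(t^{-c})$, and $\int\kappa\le\bar u(\tau)\int\mu\le2^{-c-1}$ for large $\tau$. Splitting the convolution in $\mu\le a+\kappa*\mu$ at $t/2$ gives

$$(1+t)^c\mu(t)\le C+\tfrac12\sup_{s\le t}(1+s)^c\mu(s).$$

Hence $\mu(t)=O(t^{-c})$.

To find the amplitude, let $s_i$ be the starting time of sleep $i$. Let $G_i(s)$ be the event that this sleep occurs and, if made infinite, is not interrupted before $s$. Then

$$\psi(s)=p_0^{-1}\sum_iE\big[\nu_\tau(s-s_i);\,G_i(s)\big].$$

The dual dies out, so $G_i(s)$ decreases almost surely to $\bigcup_sF_i(s)$. Since $EN_\infty<\infty$, dominated convergence and Eq. (15) show that the terms with $s_i\le s/2$ contribute $[m\chi+o(1)]\nu(s)$. The remaining terms contribute at most

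$$\bar u(\tau)\sup_{s'\ge s/2}\mu(s')\le C\bar u(\tau)\nu(s),$$

with $C$ independent of $\tau$. Inserting this into Eq. (16) and letting $\tau\to\infty$, we get

$$\limsup_{t\to\infty}\frac{n(t)}{\nu(t)}\le m\chi\int_0^\infty n .$$

For the lower bound, keep only the events in which $F_i(A)$ holds, sleep $i$ expires in $[t-A,t]$, and the restarted dual meets $I$ at time $t$. For large $t$ they are disjoint, and their total probability is

$$[1+o(1)]\,\nu(t)\,p_0^{-1}\sum_iP[F_i(A)]\int_0^An .$$

Letting $A\to\infty$ and using Eqs. (5) and (15) gives (e). This completes the proof of the Theorem. ∎

Two matters remain open. First, we have not treated $0<\alpha<1$, although the bound $n(t)\ge n_0S(t)$ already excludes exponential decay there. Second, we have not found the decay rate at $c^*$ itself.

The critical law $1/t$ proposed in Ref. [3] cannot hold for $1<c<2$, even in mean-field theory. The mean-field equation is $n=n_0S+qS*[n(1-n)]$. At its critical point, $qm=1$, Eq. (3) turns it into

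$$n+\bar u*n=n_0-q\int_0^tn^2 .$$

If $n=O(1/t)$, the left side tends to zero, so the right side equals $q\int_t^\infty n^2=O(1/t)$. But the left side is at least $\bar u(t)\int_0^tn$, which exceeds a constant times $t^{1-c}$.

In summary, we have derived the off-critical relaxation of the aging CP for $\alpha\ge1$ in every dimension, with all fluctuations included. The logarithmic law and the nonuniversal exponents $1-c$ and $c$ are exact on the lattice. In the partially filled active phase the exponent is $c-1$, and for $\alpha>1$ the relaxation is algebraic.
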